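\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\setP}{\mathcal{P}}
\newcommand{\setH}{\mathcal{H}}
\newcommand{\setC}{\mathcal{C}}
\newcommand{\setDD}{\mathcal{DD}}
\newcommand{\setSC}{\mathcal{SC}}
\newcommand{\setX}{\mathcal{X}}
\newcommand{\setY}{\mathcal{Y}}
\newcommand{\algA}{\mathcal{A}}
\newcommand{\algM}{\mathcal{M}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[Polynomiality and quasimodularity of hook-content summations]{Polynomiality and quasimodularity of hook-content summations for doubled distinct and self-conjugate partitions}
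\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Stanley proved that the Plancherel averages of symmetric functions of contents and squared hook lengths are polynomials in the size. Han and Xiong found an analogue for doubled distinct partitions when the modulus $t$ is odd, and for self-conjugate partitions when $t$ is even. Their weight is a limit of the weight in P\'etr\'eolle's Nekrasov-Okounkov type formulas. We treat the full weight, for every $t$ and every $t$-core, and show that the averages are quasimodular forms depending polynomially on the Nekrasov-Okounkov parameter. In the limit we obtain a polynomiality theorem for both parities of $t$, with the exact degree and leading coefficient for all products of power sums. In the new parity each partition carries a fourth root of unity, and we prove that this factor cannot be omitted.
\end{abstract}

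\maketitle

\section{Introduction}\label{sec:intro}

Our starting point is the Nekrasov-Okounkov formula \cite{no,westbury,han}
\begin{equation}\label{eq:NO}
\sum_{\la\in\setP}q^{|\la|}\prod_{h\in\setH(\la)}\Bigl(1-\frac{z^2}{h^2}\Bigr)=\prod_{k\geq1}(1-q^k)^{z^2-1}.
\end{equation}
Here $\setP$ is the set of partitions and $\setH(\la)$ is the multiset of hook lengths of $\la$. We write $H(\la)$ for their product and $\setC(\la)$ for the multiset of contents. When $z\to\infty$ with $qz^2$ fixed, the summand degenerates to the Plancherel weight $1/H(\la)^2$. Stanley \cite{stan}, settling a conjecture of Han, proved that the Plancherel average of
\begin{equation}\label{eq:F}
F(\la)=F_1(h^2:h\in\setH(\la))\,F_2(c:c\in\setC(\la))
\end{equation}
over the partitions of $n$ is a polynomial in $n$ for all symmetric functions $F_1,F_2$. See \cite{ols} for other proofs and \cite{fkmo,panova} for explicit cases. For the full weight of \eqref{eq:NO}, Carlsson \cite{carlsson} showed that the averages of symmetric functions of contents are quasimodular forms. The case $z=0$ is the Bloch-Okounkov theorem \cite{BO}.

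\medskip

Let $(i,j)$ be the box in row $i$ and column $j$, let $\la'$ be the conjugate of $\la$, and let $d(\la)$ be the number of diagonal boxes. Consider the condition
$$\la_i=\la'_i+\kappa\qquad(1\leq i\leq d(\la)).$$
For $\kappa=1$ it defines the set $\setDD$ of \emph{doubled distinct} partitions, and for $\kappa=0$ the set $\setSC$ of \emph{self-conjugate} partitions. Throughout, $\setX$ is one of these two sets and $\kappa$ is the corresponding number. Fix an integer $t\geq1$. Let $m(\la)$ be the number, and $H_t(\la)$ the product, of the hook lengths of $\la$ divisible by $t$. For a $t$-core $\omega\in\setX$, let $\setX_\omega$ be the set of $\la\in\setX$ with $t$-core $\omega$. On this set $|\la|=|\omega|+tm(\la)$. Finally, define $\tau\in\{0,1\}$ by
$$\tau\equiv t+\kappa\pmod 2.$$
Thus $\tau=0$ for $\setDD$ with $t$ odd and for $\setSC$ with $t$ even. In these two cases Han and Xiong proved the following analogue of Stanley's theorem.

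\begin{thm}[Han and Xiong \cite{HX}]\label{th:HX}
Suppose that $\tau=0$ and $\omega=\emptyset$. For every $F$ of the form \eqref{eq:F}, the summation
\begin{equation}\label{eq:HX}
(2t)^n\,n!\sum_{\la\in\setX_\omega,\ m(\la)=2n}\frac{F(\la)}{H_t(\la)}
\end{equation}
is a polynomial in $n$.
\end{thm}

They also bounded the degree and allowed nonempty cores, always with $\tau=0$. Matsumoto \cite{matsumoto} gave another approach to contents when $t=1$. Wahiche \cite{wahiche1} evaluated summations over $\setSC$ containing one sum over the hook lengths divisible by $t$; for odd $t$ he restricted to a subset of $\setSC$.

The weight $1/H_t(\la)$ comes from a limit of P\'etr\'eolle's analogues of \eqref{eq:NO} for $\setDD$ and $\setSC$ \cite{pet1,pet2}, and those formulas hold for both parities of $t$. This raises two questions. Does Theorem~\ref{th:HX} lift to the full weight? What happens when $\tau=1$? We answer both.

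Put
$$\hh_k(\la)=\sum_{h\in\setH(\la)}h^{2k},\qquad \cc_l(\la)=\sum_{c\in\setC(\la)}c^{l}\qquad(k,l\geq0),$$
and give these functions the \emph{weights} $2k+2$ and $l+2$. A \emph{hook-content statistic of weight at most $w$} is a rational linear combination of products of them, each of total weight at most $w$. Every function \eqref{eq:F} is a linear combination of such products.

For even $k\geq2$ let $G_k(q)=-\frac{B_k}{2k}+\sum_{n\geq1}\sigma_{k-1}(n)q^n$ be the Eisenstein series. Let $\algM^0_w$ be the $\QQ$-span of the products $G_{k_1}(q^2)\cdots G_{k_n}(q^2)$ with $k_1+\dots+k_n\leq w$. Define $\algM^1_w$ in the same way, allowing also the factors $G_k(q)$. These finite-dimensional spaces consist of quasimodular forms of weight at most $w$, for $\mathrm{SL}_2(\ZZ)$ in the variable $q^2$ and for $\Gamma_0(2)$ in the variable $q$ respectively. For a box $\square=(i,j)$, let $\varepsilon_\square=1$ if $i\leq j$ and $\varepsilon_\square=-1$ otherwise. We can now state the main result.

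\begin{thm}\label{th:main}
Let $t$ be any positive integer, $\omega\in\setX$ a $t$-core, and $F$ a hook-content statistic of weight at most $w$. Then
\begin{multline}\label{eq:main}
\sum_{\la\in\setX_\omega}(-1)^{d(\la)-d(\omega)}q^{m(\la)}F(\la)\prod_{\square\in\la,\ t\mid h_\square}\Bigl(1-\frac{tz\,\varepsilon_\square}{h_\square}\Bigr)\\
=\Phi_F(z,q)\prod_{k\geq1}\frac{(1-q^{2k})^{(z-1)(tz+t-3\kappa+\tau)/2}}{(1-q^k)^{\tau(z-1)}},
\end{multline}
where $\Phi_F$ is a polynomial in $z$ with coefficients in $\algM^\tau_w$.
\end{thm}

For $F=1$ we have $\Phi_F=1$, and \eqref{eq:main} amounts to P\'etr\'eolle's formulas. Let $\ii=\sqrt{-1}$, and let $d_t(\la)$ be the number of diagonal boxes whose hook length is an odd multiple of $t$. The diagonal hook lengths are even in $\setDD$ and odd in $\setSC$, so $d_t(\la)=0$ whenever $\tau=0$. Setting $q=\ii x/(tz)$ in \eqref{eq:main} and letting $z\to\infty$ gives the polynomiality in the next theorem. The theorem also determines the leading term, by means of the constants
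$$\gamma_{2k}=\frac{(2k)!}{(k+1)!^2},\qquad \gamma_{2k+1}=\kappa\Bigl(k+\frac12\Bigr)\gamma_{2k},\qquad \beta_k=\frac12\binom{2k+2}{k+1}\gamma_{2k}.$$

\begin{thm}\label{th:poly}
Under the hypotheses of Theorem~\ref{th:main},
\begin{equation}\label{eq:poly}
\sum_{\la\in\setX_\omega}\ii^{\,d_t(\la)}\,\frac{x^{m(\la)}F(\la)}{H_t(\la)}=P_F(x)\exp\Bigl(\frac{x^2}{2t}+\frac{\ii\tau x}{t}\Bigr),
\end{equation}
where $P_F$ is a polynomial of degree at most $w$. For $F=\prod_u\hh_{k_u}\prod_v\cc_{l_v}$, put
$$N=\sum_u(k_u+1)+\sum_v\bigl(\lfloor l_v/2\rfloor+1\bigr),\qquad \Gamma=\prod_u\beta_{k_u}\prod_v\gamma_{l_v}.$$
If $\Gamma\neq0$, the leading term of $P_F$ is $\Gamma x^{2N}$. If $\Gamma=0$, then $F$ vanishes on $\setX$.
\end{thm}

\begin{cor}\label{th:fixed}
Keep the notation of Theorem~\ref{th:poly}.

{\rm(a)} If $\tau=0$, then \eqref{eq:HX} is a polynomial in $n$. For a product of power sums with $\Gamma\neq0$, its leading term is $\Gamma\,(2tn)^N$.

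{\rm(b)} If $\tau=1$, write $\exp(x^2/2t+\ii x/t)=\sum_m e_mx^m$. There are polynomials $A$ and $B$ such that, for all $m\geq1$,
$$\sum_{\la\in\setX_\omega,\ m(\la)=m}\ii^{\,d_t(\la)}\frac{F(\la)}{H_t(\la)}=A(m)e_m+B(m)e_{m-1}.$$
\end{cor}

Part (a) contains Theorem~\ref{th:HX}. In \cite{HX} the degree was bounded from above by the expression for $N$ without the integer parts.

One might hope that Theorem~\ref{th:HX} holds verbatim for $\tau=1$, perhaps after a change of normalization. This is false for every $t$, and the factor $\ii^{\,d_t(\la)}$ is essentially forced.

\begin{thm}\label{th:sharp}
Suppose that $\tau=1$ and $\omega=\emptyset$.

{\rm(a)} For $F=1$, the summation \eqref{eq:HX} is not a polynomial in $n$.

{\rm(b)} For $F=\cc_2$ and for $F=\hh_1$, the mean
$$\sum_{\la\in\setX_\emptyset,\ m(\la)=m}\frac{F(\la)}{H_t(\la)}\bigg/\sum_{\la\in\setX_\emptyset,\ m(\la)=m}\frac{1}{H_t(\la)}\qquad(m\geq3)$$
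does not agree with a polynomial in $m$ on any infinite arithmetic progression.

{\rm(c)} Let $u\in\mathbb C$. The average of $|\la|$ over $\setX_\emptyset$ for the weight $u^{d_t(\la)}x^{m(\la)}/H_t(\la)$ is a polynomial in $x$ if and only if $u\in\{0,\ii,-\ii\}$.
\end{thm}

For the sums of squares, one pair of formulas covers all $t$.

\begin{cor}\label{th:square}
Let $\omega=\emptyset$ and $K=(t^2-1+3\kappa)/12$. Then
\begin{align*}
P_{\cc_2}(x)&=\tfrac12x^4+2Kx^2+\ii\tau\bigl(\tfrac23x^3+Kx\bigr),\\
P_{\hh_1}(x)&=\tfrac32x^4+(2K+2t-\tau)x^2+\ii\tau\bigl(\tfrac83x^3+(K+t)x\bigr).
\end{align*}
\end{cor}

For $\tau=0$ these are equivalent to the four identities of \cite[Corollary 1.3]{HX}.

Section~\ref{sec:beads} expresses hook lengths and contents in terms of beads. Sections~\ref{sec:quasi} and~\ref{sec:poly} establish quasimodularity and polynomiality when $t=1$. The Littlewood decomposition then gives Theorems~\ref{th:main} and~\ref{th:poly} in Section~\ref{sec:littlewood}. We prove Corollary~\ref{th:square} in Section~\ref{sec:square} and Theorem~\ref{th:sharp} in Section~\ref{sec:unsigned}.

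\section{Hook lengths, contents and beads}\label{sec:beads}

The \emph{beads} of a partition $\la$ are the elements of $S(\la)=\{\la_i-i+\frac12:i\geq1\}$. The other elements of $\ZZ+\frac12$ are its \emph{holes}; they are the numbers $j-\la'_j-\frac12$ with $j\geq1$. The box $(i,j)$ corresponds to the pair $(b,b')$ formed by the $i$-th largest bead and the $j$-th smallest hole. This is a bijection onto the bead-hole pairs with $b>b'$, and the hook length is $b-b'$.

Let $\varsigma(s)=e^{s/2}-e^{-s/2}$. The series
$$W_\la(s)=\sum_{b\in S(\la)}e^{bs}\qquad(\operatorname{Re}s>0)$$
is a rational function of $e^{s/2}$. We define $Q_k(\la)$ by its Laurent expansion $W_\la(s)=\sum_{k\geq0}Q_k(\la)s^{k-1}$. Then $Q_0=1$, $Q_1=0$ and $Q_2=|\la|-\frac1{24}$. As rational functions, $W_{\la'}(s)=-W_\la(-s)$, so that
\begin{equation}\label{eq:conj}
Q_k(\la')=(-1)^kQ_k(\la).
\end{equation}
Give $Q_k$ the weight $k$. Let $\algA_w$ be the space of functions on $\setP$ spanned over $\QQ$ by the products of the $Q_k$ of weight at most $w$. The next lemma is known; see for instance \cite[Theorem 13.5]{CMZ}.

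\begin{lem}\label{th:W}
For every partition $\la$,
\begin{align}
\sum_{c\in\setC(\la)}e^{cs}&=\frac{W_\la(s)}{\varsigma(s)}-\frac1{\varsigma(s)^2},\label{eq:Wc}\\
\sum_{h\in\setH(\la)}(e^{hs}+e^{-hs})&=-W_\la(s)W_\la(-s)-\frac1{\varsigma(s)^2}.\label{eq:Wh}
\end{align}
\end{lem}
\begin{proof}
We have $W_\emptyset=1/\varsigma$, and adding a box of content $c$ moves a bead from $c-\frac12$ to $c+\frac12$. This gives \eqref{eq:Wc}.

The product $W_\la(s)W_{\la'}(s)$ is the sum of $e^{(b-b')s}$ over all beads $b$ and holes $b'$. For $n>0$, the coefficient of $e^{ns}$ is the number of hooks of length $n$. The coefficient of $e^{-ns}$ exceeds it by $n$, because each of the $n$ classes modulo $n$ begins with beads and ends with holes. Since $\sum_n ne^{-ns}=1/\varsigma(s)^2$, we get \eqref{eq:Wh}.
\end{proof}

Comparing coefficients gives, up to terms of lower weight,
\begin{equation}\label{eq:top}
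\cc_l=l!\,Q_{l+2}+\cdots,\qquad \hh_k=\frac{(2k)!}2\sum_{a+b=2k+2}(-1)^bQ_aQ_b+\cdots.
\end{equation}
Hence every hook-content statistic of weight at most $w$ lies in $\algA_w$.

For $\la\in\setX$ we shift all beads and holes by $-\kappa/2$, and write $B(\la)=S(\la)-\kappa/2$. The definition of $\setX$ then reads:
\begin{equation}\label{eq:sym}
\text{for $b\neq0$, exactly one of $b,-b$ is a bead; and $0$ is a hole if $\kappa=1$.}
\end{equation}
Let $a_1>\dots>a_d$ be the positive elements of $B(\la)$. Then $d=d(\la)$, the diagonal hook lengths are the numbers $2a_i$, and $|\la|=2\sum a_i$. Sums and products over $a$ will run over $a_1,\dots,a_d$.

\begin{lem}\label{th:inv}
Let $\la\in\setX$. The box $(b,b')$ has $\varepsilon=1$ if and only if $b+b'\geq0$. The map $(b,b')\mapsto(-b',-b)$ is an involution on the boxes with $b'\neq0$, and it preserves hook lengths. It fixes the diagonal boxes $(a,-a)$ and reverses $\varepsilon$ on the other boxes. Boxes with $b'=0$ exist only for $\kappa=1$; they are the pairs $(a,0)$.
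\end{lem}
\begin{proof}
Consider the box $(i,j)$. If $j\leq d$, then $b'=-a_j$, so $b+b'\geq0$ if and only if $i\leq j$. If $j>d$, then $i<j$ and $b>b'\geq0$. This proves the first claim. The rest follows from \eqref{eq:sym}.
\end{proof}

Let $\setH^*(\la)$ contain one hook length from each two-element orbit of the involution. By Lemma~\ref{th:inv},
\begin{equation}\label{eq:Hstar}
\prod_{\square\in\la}\Bigl(1-\frac{z\varepsilon_\square}{h_\square}\Bigr)=\prod_{h\in\setH^*(\la)}\Bigl(1-\frac{z^2}{h^2}\Bigr)\prod_a\Bigl(1-\frac z{2a}\Bigr)\Bigl(1-\frac za\Bigr)^\kappa .
\end{equation}

\section{Quasimodularity for usual, doubled distinct and self-conjugate partitions}\label{sec:quasi}

Define weights on $\setP$ and on $\setX$ by
$$\psi_\setP(\la)=q^{2|\la|}\prod_{h\in\setH(\la)}\Bigl(1-\frac{z^2}{h^2}\Bigr),\qquad
\psi_\setX(\la)=(-1)^{d(\la)}q^{|\la|}\prod_{\square\in\la}\Bigl(1-\frac{z\varepsilon_\square}{h_\square}\Bigr).$$
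By \eqref{eq:NO} and P\'etr\'eolle's formulas \cite[Theorem 1.1]{pet1}, \cite[Theorem 1.1]{pet2}, the total weights of $\setP$, $\setDD$ and $\setSC$ are respectively
\begin{equation}\label{eq:totals}
\prod_{k\geq1}(1-q^{2k})^{z^2-1},\quad \prod_{k\geq1}(1-q^{2k})^{(z-1)(z-2)/2},\quad \prod_{k\geq1}\frac{(1-q^{2k})^{(z-1)(z+2)/2}}{(1-q^k)^{z-1}}.
\end{equation}
For $\setY\in\{\setP,\setDD,\setSC\}$ put
$$\langle f\rangle_\setY=\sum_{\la\in\setY}\psi_\setY(\la)f(\la)\bigg/\sum_{\la\in\setY}\psi_\setY(\la)\ \in\QQ[z][[q]].$$

\begin{thm}\label{th:quasi}
If $f\in\algA_w$, then $\langle f\rangle_\setP$ and $\langle f\rangle_\setDD$ lie in $\algM^0_w[z]$, and $\langle f\rangle_\setSC$ lies in $\algM^1_w[z]$.
\end{thm}

The case of $\setP$ is essentially Carlsson's theorem \cite{carlsson}; our proof handles the three cases together. As in Han's proof of \eqref{eq:NO} \cite{han}, we take $z$ to be an integer $g$, use a Macdonald identity, and then interpolate. The statistic $f$ enters as a differential operator applied to that identity.

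\subsection{Cores and lattice points}
A partition is a $g$-core when, in each class modulo $g$, all beads precede all holes. We record such a class by the midpoint between its last bead and its first hole. A class with midpoint $v$ contributes $e^{vs}/\varsigma(gs)$ to the sum of $e^{bs}$ over the beads.

\emph{The case $\setY=\setP$.} Let $g\geq2$ and $\rho_i=i-\frac{g+1}2$ for $1\leq i\leq g$. The midpoints put the $g$-cores in bijection with
$$\Lambda=\{v=\rho+gn:\ n\in\ZZ^g,\ n_1+\dots+n_g=0\},$$
and
\begin{equation}\label{eq:WP}
W_\la(s)=\frac1{\varsigma(gs)}\sum_ie^{v_is}.
\end{equation}
Let $R$ be the set of linear forms $v_j-v_i$ with $i<j$. Let $\mathfrak W$ be the group of permutations of the coordinates, and put $\chi(v)=1$.

\emph{The case $\setY=\setX$.} Let $g=2r+\kappa$ with $r\geq1$, and $\rho_i=i-\frac12$ for $1\leq i\leq r$. We use the shifted beads. If $\kappa=1$, the class of $0$ has midpoint $-g/2$ by \eqref{eq:sym}. The other $2r$ classes are exchanged in pairs by $b\mapsto-b$, and they have midpoints $\pm v_1,\dots,\pm v_r$ with $v_i\equiv\rho_i\pmod g$. So the $g$-cores in $\setX$ are in bijection with
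$$\Lambda=\{v=\rho+gn:\ n\in\ZZ^r\}.$$
We have $d(\la)=\sum|n_i|$ and
\begin{equation}\label{eq:WX}
e^{-\kappa s/2}W_\la(s)=\frac{U_\la(s)+\kappa e^{-gs/2}}{\varsigma(gs)},\qquad U_\la(s)=\sum_i(e^{v_is}+e^{-v_is}).
\end{equation}
Subtracting the same identity for the empty partition gives
\begin{equation}\label{eq:U}
\varsigma(gs)\sum_a(e^{as}-e^{-as})=U_\la(s)-U_\emptyset(s).
\end{equation}
Let $R$ be the set of linear forms $v_j\pm v_i$ with $i<j$. Let $\mathfrak W$ be the group of signed permutations, and put $\chi(v)=(-1)^{\kappa(n_1+\dots+n_r)}$.

In both cases the empty partition corresponds to $v=\rho$. Put $\Delta(v)=\prod_{\alpha\in R}\alpha(v)$. Then $\Delta(\sigma v)=\sgn(\sigma)\Delta(v)$ for $\sigma\in\mathfrak W$, where $\sgn(\sigma)$ is the sign of the underlying permutation. Formulas of the following kind appear in \cite{han,pet1,pet2,wahiche2}. We prove the version we need.

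\begin{lem}\label{th:core}
Let $z=g$. Then $\psi_\setY(\la)=0$ unless $\la$ is a $g$-core, in which case
$$\psi_\setY(\la)=\chi(v)\,q^{(|v|^2-|\rho|^2)/g}\,\frac{\Delta(v)}{\Delta(\rho)}.$$
\end{lem}
\begin{proof}
If $\la$ is not a $g$-core, it has a hook of length $g$. For $\la\in\setX$, Lemma~\ref{th:inv} lets us choose one with $\varepsilon=1$. So the weight vanishes.

Now let $\la$ be a $g$-core. The exponent of $q$ comes from the coefficient of $s$ in \eqref{eq:WP}, or of $s^2$ in \eqref{eq:U}. Write $[k]=e^{ks}+e^{-ks}$, so that
$$\varsigma(gs)^2[k]=[k+g]+[k-g]-2[k].$$
Define $E=\varsigma(gs)^2\sum_{h\in\setH(\la)}[h]$ for $\setP$, and
$$E=\varsigma(gs)^2\sum_{h\in\setH^*(\la)}[h]+\sum_a\bigl([2a-g]-[2a]\bigr)+\kappa\sum_a\bigl([a-g]-[a]\bigr)$$
for $\setX$. We claim that
\begin{equation}\label{eq:E}
E=\sum_{\alpha\in R}\bigl([\alpha(v)]-[\alpha(\rho)]\bigr).
\end{equation}
For $\setP$ this follows at once from \eqref{eq:Wh} and \eqref{eq:WP}. For $\setX$, Lemma~\ref{th:inv} gives
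$$2E=\varsigma(gs)^2\sum_{h\in\setH(\la)}[h]-\sum_a\bigl([2a+g]-[2a-g]\bigr)-\kappa\sum_a\bigl([a+g]-[a-g]\bigr).$$
We evaluate the three terms up to quantities independent of $\la$. By \eqref{eq:Wh} and \eqref{eq:WX}, the first is $U_\la(s)^2+\kappa[g/2]U_\la(s)$. By \eqref{eq:U}, the second is $-U_\la(2s)$ and the third is $-\kappa[g/2]U_\la(s)$. Their sum is
$$U_\la(s)^2-U_\la(2s)=2r+2\sum_{\alpha\in R}[\alpha(v)].$$
Both sides of \eqref{eq:E} vanish for $\la=\emptyset$, so the claim follows.

After expanding $E$, every argument $k$ of a bracket in \eqref{eq:E} is an integer not divisible by $g$. The functions $[k]$ with $k>0$ are linearly independent, and $[k]=[-k]$. We may therefore replace sums by products and $[k]$ by the even function $\phi(k)=k/\sin(\pi k/g)$. We have
$$\frac{\phi(k+g)\phi(k-g)}{\phi(k)^2}=1-\frac{g^2}{k^2},\qquad \frac{\phi(k-g)}{\phi(k)}=-\Bigl(1-\frac gk\Bigr).$$
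So the left side of \eqref{eq:E} becomes $\prod_h(1-g^2/h^2)$ for $\setP$. By \eqref{eq:Hstar}, it becomes $(-1)^{(1+\kappa)d(\la)}\prod_\square(1-g\varepsilon_\square/h_\square)$ for $\setX$, and $(-1)^{\kappa d(\la)}=\chi(v)$. The right side becomes $\Delta(v)/\Delta(\rho)$ times $(-1)^{\sum_\alpha\alpha(n)}$. This exponent is congruent to $(g-1)\sum n_i=0$ modulo $2$ for $\setP$, and it equals $\sum_{i<j}2n_j$ for $\setX$. Hence the sign is $1$.
\end{proof}

\subsection{Theta functions}
For $0<p<1$ let
\begin{equation}\label{eq:theta}
\begin{aligned}
\vartheta(\xi;p)&=\varsigma(\xi)\prod_{n\geq1}\frac{(1-p^ne^{\xi})(1-p^ne^{-\xi})}{(1-p^n)^2}\\
&=\xi\exp\Bigl(-2\sum_{k=2,4,\dots}G_k(p)\frac{\xi^k}{k!}\Bigr).
\end{aligned}
\end{equation}
The second form holds near $\xi=0$, by expanding the logarithm of the first. The function $\vartheta$ is odd and entire, with simple zeros on $2\pi\ii\ZZ+\ZZ\log p$. It satisfies
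\begin{equation}\label{eq:period}
\vartheta(\xi+2\pi\ii;p)=-\vartheta(\xi;p),\qquad \vartheta(\xi+\log p;p)=-p^{-1/2}e^{-\xi}\vartheta(\xi;p).
\end{equation}
Fix $0<q<1$, and define entire functions of $g$ and of $r$ variables by
$$\Theta_\setP(\xi)=\prod_{\alpha\in R}\vartheta(\alpha(\xi);q^2),\qquad
\Theta_\setX(\xi)=\prod_{\alpha\in R}\vartheta(\alpha(\xi);q^2)\prod_{i=1}^r\frac{\vartheta(2\xi_i;q^2)}{\vartheta(\xi_i;q^{1+\kappa})}.$$
Up to the value of the constant, the next lemma consists of Macdonald's identities \cite{mac72} of types $\widetilde A$, $\widetilde{BC}$ and $\widetilde C^\vee$.

\begin{lem}\label{th:macdonald}
There is a nonzero constant $C$, depending on $q$, such that
$$\Theta_\setY(\xi)=C\sum_{\sigma\in\mathfrak W}\sgn(\sigma)\sum_{v\in\Lambda}\chi(v)\,q^{|v|^2/g}e^{\langle\sigma v,\xi\rangle}.$$
\end{lem}
\begin{proof}
By the first relation in \eqref{eq:period}, there is a Fourier expansion
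$$\Theta_\setY(\xi)=\sum_vc_v\,q^{|v|^2/g}e^{\langle v,\xi\rangle}$$
over the vectors $v$ with $v-\rho$ integral. For $\setP$ only vectors with $\sum v_i=0$ occur, because $\Theta_\setP$ depends only on the differences $\xi_j-\xi_i$. Since $\vartheta$ is odd, $c_{\sigma v}=\sgn(\sigma)c_v$.

For $\setP$, let $\zeta$ be a difference of two distinct unit vectors and put $\epsilon=1$. For $\setX$, let $\zeta$ be a unit vector and put $\epsilon=(-1)^\kappa$. The second relation in \eqref{eq:period} gives
$$\Theta_\setY(\xi+2\zeta\log q)=\epsilon\,q^{-g|\zeta|^2}e^{-g\langle\zeta,\xi\rangle}\Theta_\setY(\xi),$$
which says that $c_{v+g\zeta}=\epsilon c_v$.

Suppose that $\alpha(v)\equiv0\pmod g$ for some $\alpha\in R$. The reflection in $\alpha$ changes the sign of $c_v$. It also moves $v$ by a translation that preserves $c_v$, so $c_v=0$. Suppose next that $\setY=\setDD$ and $v_i\equiv g/2\pmod g$. Changing the sign of $v_i$ preserves $c_v$. It is also a translation by an odd multiple of $g$ in one coordinate, so again $c_v=0$. Each remaining vector can be written uniquely as $\sigma v$ with $\sigma\in\mathfrak W$ and $v\in\Lambda$, and $c_v=\chi(v)c_\rho$ on $\Lambda$. Finally, $c_\rho\neq0$ because $\Theta_\setY\neq0$.
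\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quasi}]
Write $\algM_w$ for $\algM^1_w$ if $\setY=\setSC$, and for $\algM^0_w$ otherwise. First let $z=g$ as above. By \eqref{eq:WP} and \eqref{eq:WX}, $Q_k$ is given on $g$-cores by a $\mathfrak W$-invariant polynomial in $v$ of degree at most $k$, with rational coefficients. So $f$ is given by such a polynomial $\hat f$ of degree at most $w$.

Apply the operator $\hat f(\partial)\Delta(\partial)$ to Lemma~\ref{th:macdonald} and set $\xi=0$. The result is $C\,|\mathfrak W|\sum_{v\in\Lambda}\chi(v)q^{|v|^2/g}\Delta(v)\hat f(v)$. By Lemma~\ref{th:core},
\begin{equation}\label{eq:ratio}
\langle f\rangle_\setY\big|_{z=g}=\frac{\bigl(\hat f(\partial)\Delta(\partial)\Theta_\setY\bigr)(0)}{\bigl(\Delta(\partial)\Theta_\setY\bigr)(0)}.
\end{equation}
By \eqref{eq:theta}, $\Theta_\setY$ is a nonzero rational multiple of $\Delta(\xi)(1+\Theta_2+\Theta_4+\cdots)$, where $\Theta_k$ is a homogeneous polynomial of degree $k$ in $\xi$ with coefficients in $\algM_k$. The number $\Delta(\partial)\Delta$ is a sum of positive integers, so the denominator of \eqref{eq:ratio} is a nonzero rational number. The numerator involves only the $\Theta_k$ with $k\leq w$. Thus \eqref{eq:ratio} lies in $\algM_w$. The series involved converge for $|q|<1$, so this also holds for formal power series.

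The space $\algM_w$ is finite-dimensional and does not depend on $g$. Choose a basis $E_1,\dots,E_n$ and exponents $k_1,\dots,k_n$ such that the coefficient of $q^{k_j}$ in $E_i$ is $1$ for $i=j$ and $0$ otherwise. Let $f_j(z)\in\QQ[z]$ be the coefficient of $q^{k_j}$ in $\langle f\rangle_\setY$. Every coefficient of $\langle f\rangle_\setY-\sum_jf_j(z)E_j$ is a polynomial in $z$ that vanishes at infinitely many integers $g$. Hence the difference is zero.
\end{proof}

\section{Polynomiality for usual, doubled distinct and self-conjugate partitions}\label{sec:poly}

Put $q=\ii y/z$ and let $z\to\infty$. By \eqref{eq:Hstar}, the weights $\psi_\setP$, $\psi_\setDD$ and $\psi_\setSC$ tend to
\begin{equation}\label{eq:limit}
\frac{y^{2|\la|}}{H(\la)^2},\qquad \frac{y^{|\la|}}{H(\la)},\qquad \frac{\ii^{\,d(\la)}y^{|\la|}}{H(\la)}.
\end{equation}
Let $\EE_\setP$, $\EE_\setDD$ and $\EE_\setSC$ denote the normalized averages for these weights. If $\langle f\rangle_\setY$ has degree $D$ in $z$, then its coefficient of $y^n$ is $O(z^{D-n})$. So Theorem~\ref{th:quasi} already shows that $\EE_\setY f$ is a polynomial in $y$.

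To find the leading term we use characters of symmetric groups. This method was used for the Plancherel measure in \cite{IO,ols}, and for the weight $1/H(\la)$ on all partitions in \cite{meliot,HXG}. The constants $\beta_k$ and $\gamma_{2k}$ also occur in those settings. For a partition $\mu$ of $k$ and a partition $\la$ of $n\geq k$, let
$$p^\#_\mu(\la)=\frac{H(\la)}{(n-k)!}\,\chi^\la(\mu\cup1^{n-k}).$$
Put $p^\#_\mu(\la)=0$ if $n<k$.

\begin{thm}[Ivanov and Olshanski {\cite[Section 4]{IO}}]\label{th:IO}
The functions $p^\#_\mu$ with $|\mu|+\ell(\mu)\leq w$ form a basis of $\algA_w$. Moreover, $p^\#_\mu p^\#_\nu-p^\#_{\mu\cup\nu}$ has weight less than $|\mu|+\ell(\mu)+|\nu|+\ell(\nu)$.
\end{thm}

For $f\in\algA_w$, let $\Omega_w(f)$ be the coefficient of $p^\#_{1^{w/2}}$ in $f$ if $w$ is even, and $0$ if $w$ is odd. Then $\Omega_w$ vanishes on $\algA_{w-1}$, and
\begin{equation}\label{eq:mult}
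\Omega_{w+w'}(ff')=\Omega_w(f)\,\Omega_{w'}(f')\qquad(f\in\algA_w,\ f'\in\algA_{w'}).
\end{equation}

\begin{thm}\label{th:poly1}
The total weights in \eqref{eq:limit} are $e^{y^2}$, $e^{y^2/2}$ and $e^{y^2/2+\ii y}$. For $f\in\algA_w$ and each of the three sets $\setY$, the average $\EE_\setY f$ is a polynomial in $y$ of degree at most $w$, whose coefficient of $y^w$ is $\Omega_w(f)$. Moreover,
$$\Omega_{2k+2}(\cc_{2k})=\gamma_{2k},\qquad \Omega_{2k+2}(\hh_k)=\beta_k.$$
\end{thm}
\begin{proof}
Write each weight as $T_\la\,y^{|\la|}/H(\la)$, and form the symmetric function $T=\sum_{\la\in\setY}T_\la s_\la$ in variables $X_1,X_2,\dots$. For $\setP$ we have $T=e^{yp_1}$. Littlewood's identities \cite[I.5, Example 9(b),(c)]{macbook}, evaluated at the variables $-\ii X_j$, read
$$\sum_{\la\in\setDD}s_\la=\prod_{j\leq k}(1+X_jX_k),\qquad \sum_{\la\in\setSC}\ii^{\,d(\la)}s_\la=\prod_j(1+\ii X_j)\prod_{j<k}(1+X_jX_k).$$
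The logarithms of these two products are
$$\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\,\frac{p_k^2+p_{2k}}2,\qquad \sum_{k\geq1}\frac{(-1)^{k-1}}{k}\Bigl(\ii^kp_k+\frac{p_k^2-p_{2k}}2\Bigr).$$
So in all three cases $T=T_1(p_1)\,T_2(p_2,p_3,\dots)$, where $T_2$ has constant term $1$ and $T_1(u)$ is $e^{yu}$, $e^{u^2/2}$ or $e^{u^2/2+\ii u}$.

Write $\mu=\bar\mu\cup1^j$, where $\bar\mu$ has no part equal to $1$. Frobenius' formula $\chi^\la(\nu)=\langle p_\nu,s_\la\rangle$, for the bilinear Hall product, gives
\begin{equation}\label{eq:char}
\sum_{\la\in\setY} T_\la\frac{y^{|\la|}}{H(\la)}p^\#_\mu(\la)=y^{|\mu|}\langle p_\mu e^{yp_1},T\rangle=y^{|\mu|}\,\langle p_{\bar\mu},T_2\rangle\,T_1^{(j)}(y).
\end{equation}
For $\mu=\emptyset$ this gives the total weight $T_1(y)$. The quotient $T_1^{(j)}(y)/T_1(y)$ is a monic polynomial of degree $j$. So $\EE_\setY p^\#_\mu$ is a polynomial of degree at most $|\mu|+j$. This is less than $|\mu|+\ell(\mu)$ unless $\mu=1^j$, and then the polynomial is monic of degree $2j$. The statement about $\EE_\setY f$ now follows from Theorem~\ref{th:IO}.

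Fujii, Kanno, Moriyama and Okada \cite{fkmo} proved that
$$n!\sum_{|\la|=n}\frac1{H(\la)^2}\sum_{c\in\setC(\la)}\prod_{j=0}^{k-1}(c^2-j^2)=\frac{(2k)!}{(k+1)!}\binom n{k+1}.$$
So the $\EE_\setP$-average of the inner sum is $\gamma_{2k}y^{2k+2}$, and $\Omega_{2k+2}(\cc_{2k})=\gamma_{2k}$. By \eqref{eq:top} and $Q_0=1$, we get $\Omega_{2k}(Q_{2k})=1/k!^2$ for all $k\geq0$. Finally, \eqref{eq:top} and \eqref{eq:mult} give
\begin{equation*}
\Omega_{2k+2}(\hh_k)=\frac{(2k)!}2\sum_{a+b=k+1}\frac1{a!^2\,b!^2}=\beta_k.\qedhere
\end{equation*}
\end{proof}

\section{The Littlewood decomposition and the main results}\label{sec:littlewood}

We recall the Littlewood decomposition in terms of beads; see \cite{GKS} and \cite[I.1, Example 8]{macbook}. For $0\leq j<t$ there are a unique partition $\la^j$ and a unique number $\delta_j$ such that
$$S(\la)\cap\bigl(j+\tfrac12+t\ZZ\bigr)=tS(\la^j)+\delta_j.$$
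The $t$-core $\omega$ is obtained by replacing each $\la^j$ by $\emptyset$, so the $\delta_j$ depend only on $\omega$. For $\omega=\emptyset$ they are $\delta_j=j-\frac{t-1}2$. We have $m(\la)=\sum_j|\la^j|$ and
\begin{equation}\label{eq:Wt}
W_\la(s)=\sum_{j=0}^{t-1}e^{\delta_js}\,W_{\la^j}(ts).
\end{equation}

Now let $\la\in\setX$, with shifted beads. The reflection $b\mapsto-b$ permutes the $t$ classes. It fixes the class of $0$, which is present when $\kappa=1$, and the class of $t/2$, which is present when $\tau=1$. By \eqref{eq:sym}, the beads in the class of $0$ form $tB(\nu)$ with $\nu\in\setDD$, and those in the class of $t/2$ form $tB(\nu)$ with $\nu\in\setSC$. The other classes form $t'=(t-\kappa-\tau)/2$ pairs, and the two components of a pair are conjugate. Keeping one component from each pair gives a bijection \cite{GKS}
\begin{equation}\label{eq:bij}
\setX_\omega\ \longrightarrow\ \setDD^{\kappa}\times\setSC^{\tau}\times\setP^{t'}.
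\end{equation}
We call the entries of the image the \emph{free components} of $\la$. The first assertion of the next lemma is due to P\'etr\'eolle \cite{pet1,pet2}.

\begin{lem}\label{th:factor}
The coefficient of $F(\la)$ in \eqref{eq:main} is the product of the weights $\psi$ of the free components. The coefficient of $F(\la)$ in \eqref{eq:poly} is the product of their weights \eqref{eq:limit}, with $y=x/t$. If $\tau=1$, then $d_t(\la)=d(\nu)$, where $\nu$ is the component in $\setSC$.
\end{lem}
\begin{proof}
The boxes with $t\mid h$ are the pairs $(b,b')$ lying in a single class. In a fixed class, division by $t$ identifies them with the boxes of the component. It preserves the sign of $b+b'$, and hence $\varepsilon$. For two paired classes, the involution of Lemma~\ref{th:inv} matches the boxes of one with the boxes of the other and reverses $\varepsilon$. So each hook length $h$ of the free component contributes $q^2(1-z^2/h^2)$.

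Recall that $d(\la)$ counts the positive beads. In a fixed class their number is the value of $d$ on the component, and $\omega$ has none there. In two paired classes, their number is the number of positive beads plus the number of negative holes in one of the two classes. Its parity does not change when beads move inside that class, so it is the same for $\la$ and $\omega$. This proves the first assertion.

A diagonal hook length $2a$ is an odd multiple of $t$ exactly when $a\equiv t/2\pmod t$. This proves the last assertion. The second follows from it and from the identification of boxes above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:Wt}, on $\setX_\omega$ we have
\begin{equation}\label{eq:Qt}
Q_k(\la)=t^{k-1}\sum_{j=0}^{t-1}Q_k(\la^j)+\cdots,
\end{equation}
where the dots stand for a rational combination of the $Q_i(\la^j)$ with $i<k$. Since $F\in\algA_w$, equations \eqref{eq:Qt} and \eqref{eq:conj} show that $F(\la)$ is a finite sum of products $\prod_\nu f_\nu(\nu)$ over the free components $\nu$, with $f_\nu\in\algA_{w_\nu}$ and $\sum_\nu w_\nu\leq w$.

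By \eqref{eq:bij} and Lemma~\ref{th:factor}, the normalized average of such a product is $\prod_\nu\langle f_\nu\rangle$. A component in $\setSC$ occurs only if $\tau=1$. So this average lies in $\algM^\tau_w[z]$, by Theorem~\ref{th:quasi}. The normalizing factor is the product of the three series \eqref{eq:totals} raised to the powers $t'$, $\kappa$ and $\tau$. This is the infinite product in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
We use the same decomposition of $F$, together with Theorem~\ref{th:poly1}. The total weight is $\exp(ty^2/2+\ii\tau y)$, and the normalized average $P_F$ is a polynomial in $y=x/t$ of degree at most $w$.

By \eqref{eq:mult}, the coefficient of $y^w$ is found by keeping the terms of weight $w$ and replacing each $Q_k(\la^j)$ by $\Omega_k(Q_k)$. This rule is compatible with \eqref{eq:conj}, since $\Omega_k=0$ for odd $k$. By \eqref{eq:Qt}, it replaces $Q_k(\la)$ by $t^k\Omega_k(Q_k)$. Hence, for every $F\in\algA_w$,
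\begin{equation}\label{eq:lead}
P_F(x)=\Omega_w(F)\,x^w+\text{terms of lower degree}.
\end{equation}

The contents in each diagonal hook of $\la\in\setX$ are symmetric about $\kappa/2$, so $\sum_c(c-\kappa/2)^{2k+1}=0$. On $\setSC$ this says that $\cc_{2k+1}=0$, which settles the case $\Gamma=0$. On $\setDD$ it expresses $\cc_{2k+1}$ as $(k+\frac12)\cc_{2k}$ plus a combination of the $\cc_l$ with $l<2k$. So if $\Gamma\neq0$, the product $F$ agrees on $\setX$ with an element of $\algA_{2N}$. By \eqref{eq:mult} and Theorem~\ref{th:poly1}, $\Omega_{2N}$ takes the value $\Gamma$ on that element. It remains to apply \eqref{eq:lead} with $w=2N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{th:fixed}]
If $\tau=0$, then $m(\la)$ is even by \eqref{eq:bij}, so $P_F$ is an even polynomial. The coefficient of $x^{2n}$ in $(2t)^nn!\,x^{2j}e^{x^2/2t}$ is $(2t)^jn(n-1)\cdots(n-j+1)$. This gives (a).

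For (b), let $E=\exp(x^2/2t+\ii x/t)$ and $\theta=x\,d/dx$. Then
$$x^{j+2}E=t(\theta-j)(x^jE)-\ii x^{j+1}E.$$
By induction on the degree, $P_FE=A(\theta)E+B(\theta)(xE)$ for some polynomials $A$ and $B$. Now take the coefficient of $x^m$.
\end{proof}

\section{Square cases}\label{sec:square}

\begin{proof}[Proof of Corollary~\ref{th:square}]
We have the classical identity $\cc_2=\frac13p^\#_3+\frac12p^\#_{1,1}$, and $|\la|=p^\#_1$. In \eqref{eq:char}, $\langle p_3,T_2\rangle$ equals $-\ii$ for $\setSC$ and $0$ in the other two cases. The values for $\cc_1$ follow from the symmetry of the contents, or from conjugation in the case of $\setP$. We obtain the following averages.
$$\begin{array}{c|ccc}
 & |\la| & \cc_1 & \cc_2\\ \hline
\EE_\setP & y^2 & 0 & y^4/2\\
\EE_\setDD & y^2 & y^2/2 & y^4/2+y^2/2\\
\EE_\setSC & y^2+\ii y & 0 & y^4/2+2\ii y^3/3
\end{array}$$
Let $\la\in\setX_\emptyset$. By \eqref{eq:Wc} and \eqref{eq:Wt},
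$$\sum_{c\in\setC(\la)}e^{cs}=\frac{\varsigma(ts)}{\varsigma(s)}\sum_je^{\delta_js}\sum_{c\in\setC(\la^j)}e^{tcs}.$$
The coefficient of $s^2$ gives
$$\cc_2(\la)=\sum_j\Bigl(t^3\cc_2(\la^j)+2t^2\delta_j\cc_1(\la^j)+t\Bigl(\delta_j^2+\frac{t^2-1}{12}\Bigr)|\la^j|\Bigr).$$
We have $\sum_j\delta_j^2=t(t^2-1)/12$. The component in $\setDD$ has $\delta_j=-(t-1)/2$, and the component $\nu$ in $\setSC$ has $\delta_j=\kappa/2$. Averaging $\cc_2(\la)$ over all free components except $\nu$ therefore gives
\begin{equation}\label{eq:cond}
\frac{t^3(t-\tau)}2\,y^4+(2t-\tau)tKy^2+\tau\bigl(t^3\cc_2(\nu)+tK|\nu|\bigr).
\end{equation}
Averaging over $\nu$ and putting $y=x/t$ yields $P_{\cc_2}$.

Next, $\hh_1=\cc_2+|\la|^2$ by \cite[I.1, Example 5]{macbook}, and $|\la|=tm(\la)$. Applying $(tx\,d/dx)^2$ to the exponential in \eqref{eq:poly} shows that the average of $|\la|^2$ is $(x^2+\ii\tau x)^2+t(2x^2+\ii\tau x)$. This yields $P_{\hh_1}$.
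\end{proof}

{\it Example}. Theorem~\ref{th:main} reduces each $\Phi_F$ to a finite computation. Take $\setX=\setDD$, $t=1$ and $F=\cc_2$. The partitions $(2)$, $(3,1)$, $(4,1,1)$ and $(3,3)$ give
$$\Phi_{\cc_2}=-\frac{(z-1)(z-2)}2\Bigl(q^2+(7+3z-z^2)q^4+\bigl(20+16z-\tfrac{20}3z^2\bigr)q^6+\cdots\Bigr).$$
The space $\algM_4^0$ has the basis $1$, $\sum\sigma_1(n)q^{2n}$, $\sum n\sigma_1(n)q^{2n}$, $\sum\sigma_3(n)q^{2n}$, so these terms determine the whole series. The coefficient of $q^{2n}$ in $\Phi_{\cc_2}$, for $n\geq1$, is
$$\frac{(z-1)(z-2)}{12}\Bigl((3z^2-6z-4)\sigma_3(n)+\bigl(z^2-2+(6z-4z^2)n\bigr)\sigma_1(n)\Bigr).$$

\section{Non-polynomiality for the unsigned summations}\label{sec:unsigned}

In this section $\tau=1$, $\omega=\emptyset$ and $r=t-1$. We denote the coefficient of $y^m$ in a series by a subscript $m$. Put
\begin{align*}
M(y)&=\sum_{\nu\in\setSC}\frac{y^{|\nu|}}{H(\nu)}=1+y+\frac{y^3}3+\frac{y^4}{12}+\frac{y^5}{20}+\cdots,\\
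L(y)&=\sum_{\nu\in\setSC}\frac{\cc_2(\nu)\,y^{|\nu|}}{H(\nu)}=\frac{2y^3}3+\frac{y^4}6+\frac{y^5}2+\cdots.
\end{align*}
The free components outside $\setSC$ have total weight $e^{ry^2/2}$, and the average of $m(\la)$ over them is $ry^2+|\nu|$. Hence, by Lemma~\ref{th:factor} and \eqref{eq:cond},
\begin{align}
Z(y)&:=\sum_{\la\in\setX_\emptyset}\frac{(ty)^{m(\la)}}{H_t(\la)}=e^{ry^2/2}M(y),\label{eq:Z}\\
J(y)&:=\sum_{\la\in\setX_\emptyset}\frac{\cc_2(\la)-tKm(\la)}{t^2}\,\frac{(ty)^{m(\la)}}{H_t(\la)}\notag\\
&\phantom{:}=e^{ry^2/2}\Bigl(tL(y)+\bigl(Ky^2+\tfrac12try^4\bigr)M(y)\Bigr).\label{eq:J}
\end{align}
The following congruence links large sizes to small ones. Congruences are taken in the ring of rational numbers whose denominator is prime to $p$.

\begin{lem}\label{th:cong}
Let $k\geq0$, let $p>\max(k,3)$ be a prime, and put $c_p=\bigl(\frac{p-1}2\bigr)!^{-2}$. Then $Z_k$, $J_k$, $pZ_{p+k}$ and $pJ_{p+k}$ are $p$-integral, and
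$$pZ_{p+k}\equiv c_pZ_k,\qquad pJ_{p+k}\equiv c_pJ_k\pmod p.$$
\end{lem}
\begin{proof}
In Frobenius coordinates, the hook formula for $\nu\in\setSC$ reads
$$\frac1{H(\nu)}=\prod_i\frac1{2a_i\,(a_i-\frac12)!^2}\prod_{i<j}\Bigl(\frac{a_i-a_j}{a_i+a_j}\Bigr)^2.$$
Suppose that $|\nu|=2\sum a_i\leq p+k<2p$. Then $p$ can divide a denominator only through a factor $2a_i=p$, and this forces $i=1$. So $p/H(\nu)\equiv0$ unless $2a_1=p$.

If $2a_1=p$, remove the first diagonal hook. This is a bijection onto the partitions $\bar\nu\in\setSC$ of size at most $k$. We have $a_1-a_j\equiv-(a_1+a_j)$ for $j>1$, so $p/H(\nu)\equiv c_p/H(\bar\nu)$. Also $\cc_2(\nu)=\cc_2(\bar\nu)+p(p^2-1)/12\equiv\cc_2(\bar\nu)$. Thus, up to degree $p+k$,
$$pM(y)\equiv c_p\,y^pM(y),\qquad pL(y)\equiv c_p\,y^pL(y).$$
The other factors in \eqref{eq:Z} and \eqref{eq:J} have $p$-integral coefficients in degrees below $2p$. The lemma follows.
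\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
(a) For $F=1$, the summation \eqref{eq:HX} equals $(2/t)^nn!\,Z_{2n}$. Take $2n=p+1$ for a large prime $p$. Since $Z_1=1$, Lemma~\ref{th:cong} shows that $p$ divides the denominator of this number. A polynomial taking rational values at the positive integers has rational coefficients, so its values have bounded denominators. Hence \eqref{eq:HX} is not a polynomial.

\smallskip
(b) Since $\hh_1=\cc_2+t^2m(\la)^2$, it suffices to treat $\cc_2$. If the claim fails, there are a polynomial $P$ and integers $m_0$ and $\ell\geq1$ such that
\begin{equation}\label{eq:assume}
J_m=P(m)Z_m
\end{equation}
for all large $m\equiv m_0\pmod\ell$. The coefficients of $P$ are rational.

Let $k\geq0$ satisfy $k\equiv m_0-1\pmod\ell$. For every large prime $p\equiv1\pmod\ell$, apply \eqref{eq:assume} with $m=p+k$ and multiply by $p$. Lemma~\ref{th:cong} gives $J_k\equiv P(k)Z_k\pmod p$. There are infinitely many such primes, so \eqref{eq:assume} holds for every nonnegative $m\equiv m_0-1\pmod\ell$. Repeating this step $\ell$ times shows that \eqref{eq:assume} holds for all $m\geq0$. Since $0\leq\cc_2(\la)\leq|\la|^3$, the degree of $P$ is at most $3$.

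We have $J_0=J_1=0$ and $Z_0=Z_1=1$, so $P(0)=P(1)=0$. If $t=1$, then $K=0$, and the values of $P$ at $3,4,5$ are $2,2,10$. The quotient $P(m)/(m(m-1))$ then takes the values $\frac13,\frac16,\frac12$ at these points. This is impossible for a polynomial of degree at most $1$.

If $t\geq2$, then \eqref{eq:Z} and \eqref{eq:J} give
$$P(2)=\frac{2K}r,\qquad P(3)=\frac{4t+6K}{2+3r},\qquad P(4)=\frac{4t+12tr+12Kr}{2+3r^2}.$$
The fourth difference of $P$ must vanish. But it equals
\begin{multline*}
P(4)-4P(3)+6P(2)\\
=K\Bigl(\frac{12}r-\frac{24}{2+3r}+\frac{12r}{2+3r^2}\Bigr)-\frac{12t(r-1)(r-2)}{(2+3r)(2+3r^2)}.
\end{multline*}
The first term exceeds $4K/r\geq(t+1)/3$. The subtracted term is less than $t/3$, because $4(r-1)(r-2)\leq r^3$ and its denominator exceeds $9r^3$. So the fourth difference is positive, a contradiction.

\smallskip
(c) Let
$$M^{(u)}(y)=\sum_{\nu\in\setSC}\frac{u^{d(\nu)}y^{|\nu|}}{H(\nu)}=1+uy+\frac u3y^3+\cdots.$$
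By Lemma~\ref{th:factor}, the total weight is $e^{ry^2/2}M^{(u)}(y)$ with $y=x/t$. The average of $|\la|$ is $ty\,d/dy$ applied to its logarithm. So it is a polynomial if and only if $\log M^{(u)}$ is one.

With $Y=\max(1,|u|)\,|y|$, the enumeration of involutions gives
$$|M^{(u)}(y)|\leq\sum_{\nu\in\setP}\frac{Y^{|\nu|}}{H(\nu)}=e^{Y+Y^2/2}.$$
So if $\log M^{(u)}$ is a polynomial, its degree is at most $2$. Its coefficient of $y^3$ is $(u+u^3)/3$, which forces $u\in\{0,\ii,-\ii\}$. Conversely, $M^{(0)}=1$, and $M^{(\pm\ii)}(y)=e^{y^2/2\pm\ii y}$ by Theorem~\ref{th:poly1} and complex conjugation.
\end{proof}

\end{document}
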